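\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\T}{{\!\top}}
\newcommand{\PHI}{\boldsymbol{\varphi}}
\newcommand{\PSI}{\boldsymbol{\psi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\PE}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{Scaling limits for Hawkes processes by comparison with a random walk}
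\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the functional central limit theorem of Bacry,
Delattre, Hoffmann and Muzy for multivariate Hawkes processes, under their sole
assumption that the integrated kernel has spectral radius less than one. We
show that the centred process stays within $o(\sqrt T)$ of a random walk,
uniformly over $[0,T]$, so that the theorem reduces to Donsker's. The key
estimate is Doob's inequality, applied after writing each component as an
average of processes with independent increments. No martingale limit theorem,
renewal equation or tightness criterion is needed. The same representation
gives their law of large numbers and their theorem on the empirical covariation
across time scales, the latter with no restriction on the time shift.
\end{abstract}

\section{Introduction}

\subsection{Motivation and setting}

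Hawkes processes \cite{Hawkes} model events of several types in which each
occurrence makes further ones more likely. The counting process
$N=(N_1,\dots,N_d)$ has intensity
\begin{equation}\label{intensity}
\lambda_t=\mu+\int_{(0,t)}\PHI(t-s)\,dN_s,
\end{equation}
where $\mu\in\R_+^d$ and $\PHI=(\varphi_{ij})$ is a matrix of nonnegative Borel
functions on $\R_+$. Motivated by models of asset prices, Bacry, Delattre,
Hoffmann and Muzy \cite{BDHM} proved that $N-E(N)$ has a Brownian scaling limit
whenever $\int_0^\infty\PHI(t)\,dt$ has spectral radius less than one. They
also obtained a law of large numbers and the limit of the empirical covariation
of the increments.

Their proof solves a renewal equation to express $N-E(N)$ as a convolution of
the martingale $N-\int\lambda$. The law of large numbers identifies the bracket
of this martingale, a functional limit theorem for martingales gives its
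convergence, and tightness carries the convergence through the convolution. In
dimension one, Horst and Xu \cite{HX} start from the same representation,
compute the Fourier--Laplace functional, and determine when $E(N_t)$ may be
replaced by a linear function. Massat \cite{Massat} obtains rates for nonlinear
marked processes by the Malliavin--Stein method, for kernels with a finite
first moment.

Another line of work rests on the cluster representation of Hawkes and Oakes
\cite{HO}. Central limit theorems for Poisson cluster processes and shot noise
are classical, see Daley \cite{Daley} and Lane \cite{Lane}. Functional versions
are given by Kl\"uppelberg and Mikosch \cite{KM} and by Burton and Kim
\cite{BK}, the latter through tightness criteria and a moment of order
$2+\delta$ for the cluster size. The argument closest to ours is that of
Basrak, Wintenberger and \v Zugec \cite[Section 3]{BWZ}. They count each
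cluster in full at its starting time, and deduce a central limit theorem at a
single time $t$ provided that the number of points counted too early is
$o_P(\sqrt t)$. They point out that this condition can fail for heavy-tailed
delays, and show on an example that centring restores the Gaussian limit. The
hypothesis of \cite{BDHM} allows such delays.

\subsection{Main results and organisation of the paper}

Sections \ref{def}, \ref{limits} and \ref{covariation} recall the setting and
state the results. These are Theorems 1--3 and Corollaries 1--2 of \cite{BDHM},
the main one being the functional central limit theorem, Theorem \ref{TCL}. Our
contribution is their proof.

Let $Z$ be the compound Poisson process obtained by counting each cluster in
full at its starting time. We show that
\begin{equation}\label{key}
E\Big(\sup_{t\le T}
\big\|N_t-E(N_t)-\big(Z_{\PE t}-E(Z_{\PE t})\big)\big\|^2\Big)=o(T),
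\end{equation}
where $\|\cdot\|$ is the Euclidean norm. Theorem \ref{TCL} is then Donsker's
theorem for the random walk $(Z_n)$. The proof of \eqref{key} has two steps.
Clusters that last at most $L$ contribute to $N_t$ an amount lying between
their contributions to $Z_{t-L}$ and to $Z_t$. For the remaining clusters, we
move all the points of a given type to their $u$-quantile. This produces a
process with independent increments, and its average over $u\in(0,1)$ is the
original one. Doob's inequality therefore bounds the contribution of these
clusters in terms of their sizes alone, however long they last.

Section \ref{preparation} contains this maximal inequality, together with
proofs of the classical facts on clusters that we need. Writing a monotone
function as a mixture of indicators is a standard device, and a maximal
inequality of the same type can be derived from that of Newman and Wright
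\cite{NW} for associated variables. We have not found the present short route
to \eqref{key} in the literature.

Sections \ref{proofLG}, \ref{proofTCL} and \ref{proofSP} prove the three
theorems, independently of one another. In the last of them, one covariance
identity for Poisson sums replaces the martingale decompositions and the
Burkholder--Davis--Gundy estimates of \cite{BDHM}. Bounding the variance of
such a statistic through fourth cumulants is a familiar idea, used for Hawkes
processes in \cite{Achab}.

\section{Multivariate Hawkes processes}\label{def}

Let $N$ be a $d$-dimensional counting process with $N_0=0$, whose components
never jump together, and let $T_1,T_2,\dots$ be its jump times.

\begin{definition}\label{defHawkes}
The process $N$ is a Hawkes process with parameters $(\mu,\PHI)$ if, for every
$n$, the process $N_{t\wedge T_n}-\int_0^{t\wedge T_n}\lambda_s\,ds$ is a
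martingale in the natural filtration of $N$, with $\lambda$ given by
\eqref{intensity}.
\end{definition}

By the uniqueness theorem of Jacod \cite{Jacod}, this property determines the
law of $N$. All the statements below depend only on that law, so we are free to
choose the construction.

\section{Law of large numbers and functional central limit theorem}
\label{limits}

Our standing assumption is
\begin{equation}\label{A1}\tag{\textbf{A1}}
\bK=\int_0^\infty\PHI(t)\,dt\ \text{ is finite and has spectral radius less
than }1.
\end{equation}
Let $\PHI_n$ be the $n$-th convolution power of $\PHI$, whose integral is
$\bK^n$. Put
\[
\bG=(\Id-\bK)^{-1},\qquad \PSI=\sum_{n\ge1}\PHI_n,\qquad
\bPsi(dt)=\Id\,\delta_0(dt)+\PSI(t)\,dt,
\]
so that $\bPsi$ has total mass $\bG$. Let $\bS$ be the diagonal matrix with
$\bS_{ii}=(\bG\mu)_i$, and let $X_t=N_t-E(N_t)$.

\begin{theorem}\label{LG}
Under \eqref{A1}, each $N_t$ is square integrable and, as $T\to\infty$,
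\[
\sup_{v\in[0,1]}\big\|T^{-1}N_{Tv}-v\,\bG\mu\big\|\to0
\quad\text{almost surely and in }L^2(P).
\]
\end{theorem}

\begin{theorem}\label{TCL}
Under \eqref{A1}, the mean of $N$ is
\[
E(N_t)=t\mu+\Big(\int_0^t\PSI(t-s)\,s\,ds\Big)\mu,
\]
and, as $T\to\infty$,
\[
\big(T^{-1/2}X_{Tv}\big)_{v\in[0,1]}\longrightarrow
\big(\bG\bS^{1/2}W_v\big)_{v\in[0,1]}
\]
in law for the Skorokhod topology, where $W$ is a standard Brownian motion in
$\R^d$.
\end{theorem}

A linear centring is possible under the further condition
\begin{equation}\label{A2}\tag{\textbf{A2}}
\int_0^\infty t^{1/2}\varphi_{ij}(t)\,dt<\infty\quad\text{for all }i,j.
\end{equation}

\begin{corollary}\label{TCLbis}
Under \eqref{A1} and \eqref{A2}, the convergence in Theorem \ref{TCL} also
holds with $\tilde X_t=N_t-t\,\bG\mu$ in place of $X_t$.
\end{corollary}

\section{Empirical covariation across time scales}\label{covariation}

Extend $X$ and $\tilde X$ by $0$ to negative times. For a mesh $\Delta>0$ and
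two processes $U,U'$ with values in $\R^d$, let
\[
\bV_{\Delta,T}(U,U')=\frac1T\sum_{k=1}^{\PE{T/\Delta}}
\big(U_{k\Delta}-U_{(k-1)\Delta}\big)
\big(U'_{k\Delta}-U'_{(k-1)\Delta}\big)^\T .
\]
For a shift $\tau\in\R$, let
\[
\bv_{\Delta,\tau}=\int_{\R_+^2}\Big(1-\frac{|y-x-\tau|}{\Delta}\Big)^+
\bPsi(dx)\,\bS\,\bPsi(dy)^\T .
\]

\begin{theorem}\label{SP}
Assume \eqref{A1}. Let $\Delta_T>0$ satisfy $\Delta_T/T\to0$, and let
$\tau_T\in\R$ be arbitrary. Then, as $T\to\infty$,
\[
\bV_{\Delta_T,T}(X,X_{\tau_T+\cdot})-\bv_{\Delta_T,\tau_T}\to0
\quad\text{in }L^2(P).
\]
\end{theorem}

\begin{corollary}\label{SPbis}
If \eqref{A2} also holds, then $X$ may be replaced by $\tilde X$ in Theorem
\ref{SP}.
\end{corollary}

\begin{remark}
In \cite{BDHM}, these two statements carry the additional hypothesis
$\tau_T/T\to0$.
\end{remark}

\section{Preparation for the proofs}\label{preparation}

From now on \eqref{A1} is in force. We write $\nu(f)=\int f\,d\nu$ for a
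measure $\nu$, and $\|\cdot\|_2$ for the norm of $L^2(P)$. Besides Doob's
$L^2$ inequality and the basic properties of Poisson processes, we use two
textbook results.

\medskip\noindent
\emph{Campbell's formula} \cite[Section 3.2]{Kingman}. Let $\Pi$ be a Poisson
process with intensity $\nu$, and write $\Pi(f)=\sum_{z\in\Pi}f(z)$. For
nonnegative $f_1,\dots,f_p\in L^1(\nu)\cap L^p(\nu)$, the joint cumulant of
$\Pi(f_1),\dots,\Pi(f_p)$ is $\nu(f_1\cdots f_p)$. In particular the mean of
$\Pi(f)$ is $\nu(f)$, and $\Cov(\Pi(f),\Pi(g))=\nu(fg)$.

\medskip\noindent
\emph{Donsker's theorem} \cite[Section 4.3]{Whitt}. If $(Y_n)_{n\ge0}$ is a
random walk in $\R^d$ started at $0$, whose steps are centred with covariance
$AA^\T$, then $(T^{-1/2}Y_{\PE{Tv}})_{v\in[0,1]}$ converges in law to $AW$ for
the Skorokhod topology.

\medskip
Consider a population in which an individual of type $j$ born at time $s$ has
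children of type $i$ at the times of a Poisson process with intensity
$\varphi_{ij}(t-s)$, $t>s$, all these processes being independent. Start from
one ancestor of type $j$ born at time $0$. The \emph{cluster}
$c=(c_1,\dots,c_d)$ consists of the point measures of the birth times of each
type, the ancestor included. Denote its law by $P_j$ and the expectation by
$E_j$. Generation $n\ge1$ has mean measure $\PHI_n(t)e_j\,dt$, where $(e_j)$ is
the canonical basis, so
\begin{equation}\label{first}
E_j\big(c(dt)\big)=\bPsi(dt)\,e_j .
\end{equation}
In particular $c$ belongs almost surely to the space $\CC$ of $d$-tuples of
finite point measures on $\R_+$. Put
\[
\bar c=c(\R_+)\in\R^d,\qquad S=S(c)=\bar c_1+\dots+\bar c_d,\qquad
Q=\sum_{j=1}^d\mu_jP_j .
\]
Let $\Pi$ be a Poisson process on $(0,\infty)\times\CC$ with intensity
$\nu=ds\,Q(dc)$.

The next lemma is the representation of Hawkes and Oakes \cite{HO}. We verify
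it by Poisson embedding, in the manner of \cite{BM}.

\begin{lemma}\label{cluster}
With the convention $[0,x]=\emptyset$ for $x<0$, the process
\begin{equation}\label{rep}
N_t=\sum_{(s,c)\in\Pi}c\big([0,t-s]\big)
\end{equation}
is a Hawkes process with parameters $(\mu,\PHI)$.
\end{lemma}

\begin{proof}
Take independent unit-rate Poisson processes $\pi_{n,i}$ on $(0,\infty)^2$, for
$n\ge0$ and $1\le i\le d$. Starting from $\lambda^0=\mu$, define
\[
N^n_{i,t}=\#\{(s,z)\in\pi_{n,i}:s\le t,\ z\le\lambda^n_{i,s}\},\qquad
\lambda^{n+1}_t=\int_{(0,t)}\PHI(t-s)\,dN^n_s .
\]
Given $N^0,\dots,N^n$, the components of $N^{n+1}$ are independent Poisson
processes with intensity $\lambda^{n+1}$. By superposition, $N^{n+1}$ is
distributed as the children of the points of $N^n$. Hence $N=\sum_nN^n$ has the
law of \eqref{rep}.

In the filtration generated by the points of the $\pi_{n,i}$ with abscissa at
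most $t$, each $\lambda^n$ is predictable and is the intensity of $N^n$. By
induction, $E(\lambda^n_t)\le\bK^n\mu$ componentwise. Summing over $n$ shows
that $N-\int\lambda$ is a martingale, where $\lambda=\sum_n\lambda^n$ is given
by \eqref{intensity}. This martingale is adapted to the natural filtration of
$N$, so it is a martingale in that filtration too. Finally, no two points share
an abscissa, almost surely.
\end{proof}

We work with \eqref{rep} from now on. By \eqref{first} and Campbell's formula,
\begin{equation}\label{mean}
E(N_t)=\int_0^t\bPsi([0,t-s])\mu\,ds=\int_{\R_+}(t-x)^+\,\bPsi(dx)\mu,
\end{equation}
which is the expression given in Theorem \ref{TCL}. Consequently
\begin{equation}\label{defr}
r(t):=t\,\bG\mu-E(N_t)=\int_{\R_+}(x\wedge t)\,\bPsi(dx)\mu
\end{equation}
has nonnegative, nondecreasing and subadditive components.

The second-order structure of a cluster is also classical, see
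\cite{Hawkes,JHR}.

\begin{lemma}\label{moments}
We have $Q(S^p)<\infty$ for all $p\ge1$. For every bounded Borel function $h$,
\begin{equation}\label{second}
\int_\CC Q(dc)\int_{\R_+^2}h(y-x)\,c(dx)\,c(dy)^\T
=\int_{\R_+^2}h(y-x)\,\bPsi(dx)\,\bS\,\bPsi(dy)^\T .
\end{equation}
In particular, $Q(\bar c\,\bar c^\T)=\bG\bS\bG^\T$.
\end{lemma}

\begin{proof}
Let $w_j=\sum_i\bG_{ij}$, so that $w_j=1+\sum_i\bK_{ij}w_i$. Choose
$\varepsilon>0$ so small that $e^{\varepsilon(2w_j-1)}\le1+2\varepsilon w_j$
for all $j$. Let $S_n$ count the first $n$ generations, with $S_0=0$. Then
\[
E_j\big(e^{\varepsilon S_{n+1}}\big)
=\exp\Big(\varepsilon+\sum_i\bK_{ij}\big(E_i(e^{\varepsilon S_n})-1\big)\Big),
\]
and induction gives $E_j(e^{\varepsilon S_n})\le1+2\varepsilon w_j$ for all $n$
and $j$. Thus $S$ has an exponential moment.

Under $P_j$, the cluster is $e_j\delta_0$ plus a Poisson sum of translated
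clusters, those of law $P_i$ starting at time $u$ with intensity
$\varphi_{ij}(u)$. Campbell's formula for covariances and \eqref{first} give
\begin{multline*}
E_j\big(c(dx)c(dy)^\T\big)=\bPsi(dx)\,e_je_j^\T\,\bPsi(dy)^\T\\
+\sum_i\int_0^\infty\varphi_{ij}(u)\,E_i\big(c(dx-u)\,c(dy-u)^\T\big)\,du .
\end{multline*}
Integrate $h(y-x)$, and call $B_j$ and $A_j$ the finite matrices obtained from
the first two terms. Since $y-x$ is invariant under translation,
$B_j=A_j+\sum_i\bK_{ij}B_i$, that is, $B_j=\sum_i\bG_{ij}A_i$. Hence
$\sum_j\mu_jB_j=\sum_i(\bG\mu)_iA_i$, which is \eqref{second}. The last claim
is the case $h=1$.
\end{proof}

We come to the key estimate.

\begin{lemma}\label{maximal}
Let $F:\CC\times\R\to\R_+$ be measurable. Suppose that $F(c,\cdot)$ vanishes on
$(-\infty,0)$, is nondecreasing and right-continuous, and has a finite limit
$m(c)$ at infinity, with $Q(m^2)<\infty$. Then
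$U_t=\sum_{(s,c)\in\Pi}F(c,t-s)$ satisfies
\[
E\Big(\sup_{t\le T}|U_t-E(U_t)|^2\Big)\le4T\,Q(m^2).
\]
\end{lemma}

\begin{proof}
For $0<u<1$, let $a_u(c)=\inf\{t\ge0:F(c,t)\ge u\,m(c)\}$. Then
$F(c,t)=m(c)\int_0^1\ind{a_u(c)\le t}\,du$, and therefore
\[
U_t=\int_0^1U^u_t\,du,\qquad\text{where}\quad
U^u_t=\sum_{(s,c)\in\Pi}m(c)\,\ind{s+a_u(c)\le t}.
\]
The increments of $U^u$ over disjoint intervals involve the points of $\Pi$ in
disjoint sets, so they are independent. Thus $U^u-E(U^u)$ is a right-continuous
martingale. By Campbell's formula, $\Var(U^u_T)\le T\,Q(m^2)$. The inequalities
of Jensen and Doob now give
\[
E\Big(\sup_{t\le T}|U_t-E(U_t)|^2\Big)
\le\int_0^1E\Big(\sup_{t\le T}|U^u_t-E(U^u_t)|^2\Big)du\le4T\,Q(m^2).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{LG}}\label{proofLG}

Let $X^*_T=\sup_{t\le T}\|X_t\|$. Applying Lemma \ref{maximal} with
$F(c,t)=c_i([0,t])$ and summing over $i$, we get $\|X^*_T\|_2^2\le4T\,Q(S^2)$.
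Hence $N_t\in L^2(P)$ and $X^*_T/T\to0$ in $L^2(P)$. Moreover
$\sum_n(2^{-n}X^*_{2^n})^2$ has finite expectation, so $2^{-n}X^*_{2^n}\to0$
almost surely. As $X^*$ is nondecreasing, $X^*_T/T\to0$ almost surely. The
supremum in the theorem is at most $(X^*_T+\|r(T)\|)/T$, and $r(T)/T\to0$ by
dominated convergence in \eqref{defr}.\qed

\section{Proof of Theorem \ref{TCL}}\label{proofTCL}

For $t\in\R$, put
\[
Z_t=\sum_{(s,c)\in\Pi}\bar c\,\ind{s\le t},\qquad Y_t=Z_t-E(Z_t).
\]
The vectors $Z_k-Z_{k-1}$, $k\ge1$, are independent and identically
distributed. By Campbell's formula and Lemma \ref{moments}, their covariance is
$Q(\bar c\,\bar c^\T)=\bG\bS\bG^\T$.

\begin{lemma}\label{comparison}
As $T\to\infty$, we have
$E\big(\sup_{t\le T}\|X_t-Y_{\PE t}\|^2\big)=o(T)$.
\end{lemma}

\begin{proof}
We treat one coordinate $i$ at a time, and omit the index from $N,X,Z,Y$. Let
$\xi_k=Z_k-Z_{k-1}$. Fix an integer $L\ge1$, and let $\CC_L$ be the set of
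clusters with a point in $(L,\infty)$. A prime denotes the contribution of the
clusters outside $\CC_L$, and a double prime that of the clusters in $\CC_L$.

A cluster outside $\CC_L$ is complete $L$ units of time after its start, so
$Z'_{t-L}\le N'_t\le Z'_t$. With $n=\PE t$, both $N'_t$ and $Z'_n$ thus lie
between $Z'_{n-L}$ and $Z'_{n+1}$, and
\[
|N'_t-Z'_n|\le\xi_{n-L+1}+\dots+\xi_{n+1}.
\]
Using this bound and its expectation, we obtain
\[
\sup_{t\le T}|X'_t-Y'_{\PE t}|
\le(L+1)\Big(\max_{k\le T+1}\xi_k+E(\xi_1)\Big).
\]
The right-hand side is $o(\sqrt T)$ in $L^2(P)$, because
\[
E\Big(\max_{k\le T+1}\xi_k^2\Big)
\le\sqrt T+(T+1)\,E\big(\xi_1^2\,\ind{\xi_1^2>\sqrt T}\big)=o(T).
\]

Lemma \ref{maximal} applies to $N''$ and to $Z''$, in both cases with
$m(c)=\bar c_i\,\ind{c\in\CC_L}$. Adding the three contributions,
\[
\limsup_{T\to\infty}\,T^{-1/2}\Big\|\sup_{t\le T}|X_t-Y_{\PE t}|\Big\|_2
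\le4\Big(\int_{\CC_L}S^2\,dQ\Big)^{1/2}.
\]
Every cluster is finite, so $\CC_L\downarrow\emptyset$ as $L\to\infty$, and the
bound tends to $0$.
\end{proof}

\begin{proof}[Completion of proof of Theorem \ref{TCL}]
The mean was computed in \eqref{mean}. By Donsker's theorem,
$(T^{-1/2}Y_{\PE{Tv}})_{v\in[0,1]}$ converges in law to $\bG\bS^{1/2}W$. By
Lemma \ref{comparison}, its uniform distance to $(T^{-1/2}X_{Tv})_{v\in[0,1]}$
tends to $0$ in probability, and hence so does the Skorokhod distance.
\end{proof}

\begin{proof}[Proof of Corollary \ref{TCLbis}]
Let $\mathbf A=\int_0^\infty x^{1/2}\PHI(x)\,dx$. The square root is
subadditive, so componentwise
\[
\int_{\R_+}x^{1/2}\,\bPsi(dx)
\le\sum_{n\ge1}\sum_{k=0}^{n-1}\bK^k\mathbf A\bK^{n-1-k}
=\bG\mathbf A\bG<\infty .
\]
Since $T^{-1/2}(x\wedge T)\le x^{1/2}$, dominated convergence in \eqref{defr}
gives $r(T)=o(\sqrt T)$. It remains to note that $\tilde X=X-r$ and that $r$ is
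nonnegative and nondecreasing.
\end{proof}

\section{Proof of Theorem \ref{SP}}\label{proofSP}

Fix $i,j,\tau$ and $0<\Delta\le T$. Let $V$ and $\bv$ be the $(i,j)$ entries of
$\bV_{\Delta,T}(X,X_{\tau+\cdot})$ and $\bv_{\Delta,\tau}$. For
$1\le k\le n=\PE{T/\Delta}$, put $I_k=((k-1)\Delta,k\Delta]$ and define on
$\R\times\CC$
\[
f_k(s,c)=c_i(I_k-s),\qquad g_k(s,c)=c_j(I_k+\tau-s).
\]
By \eqref{rep}, $V=T^{-1}\sum_k\alpha_k\beta_k$, where
$\alpha_k=\Pi(f_k)-\nu(f_k)$ and $\beta_k=\Pi(g_k)-\nu(g_k)$. The $I_k$ are
disjoint and of length $\Delta$, so
\begin{equation}\label{bounds}
\sum_kf_k\le S\qquad\text{and}\qquad\nu(f_kS^p)\le\Delta\,Q(S^{p+1}),
\end{equation}
and the same holds for the $g_k$.

\begin{lemma}\label{variance}
We have $\Var(V)\le T^{-1}\big(Q(S^4)+2\Delta\,Q(S^2)^2\big)$.
\end{lemma}

\begin{proof}
Expand the fourth moment of centred variables in cumulants. Campbell's formula
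gives
\[
\Cov(\alpha_k\beta_k,\alpha_l\beta_l)
=\nu(f_kg_kf_lg_l)+\nu(f_kf_l)\,\nu(g_kg_l)+\nu(f_kg_l)\,\nu(g_kf_l).
\]
All the terms are nonnegative, so by \eqref{bounds} the sum over $l$ is at most
\[
\nu(f_kS^3)+2\,\nu(f_kS)\,\nu(g_kS)\le\Delta\,Q(S^4)+2\Delta^2Q(S^2)^2 .
\]
Sum over the $n\le T/\Delta$ values of $k$ and divide by $T^2$.
\end{proof}

\begin{proof}[Completion of proof of Theorem \ref{SP}]
It remains to compare $E(V)=T^{-1}\sum_k\nu(f_kg_k)$ with $\bv$. Given $x$ and
$y$, the set of $s\in\R$ such that $s+x\in I_k$ and $s+y\in I_k+\tau$ has
length $(\Delta-|y-x-\tau|)^+$. Hence \eqref{second} gives
\[
\int_\CC Q(dc)\int_\R f_kg_k\,ds=\Delta\bv\qquad\text{for every }k.
\]
The measure $\nu$ omits the range $s\le0$. Using
$\sum_kf_kg_k\le S\,c_i((0,T]-s)$, we get
\begin{align*}
0\le\frac{n\Delta}{T}\,\bv-E(V)
&=\frac1T\int_\CC Q(dc)\int_{-\infty}^0\sum_kf_kg_k\,ds\\
&\le\int_\CC Q(dc)\,S(c)\int_{\R_+}\Big(\frac xT\wedge1\Big)c_i(dx).
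\end{align*}
This bound depends on neither $\Delta$ nor $\tau$, and tends to $0$ by
dominated convergence. Finally, $0\le\bv\le Q(S^2)$ by \eqref{second}, and
$0\le1-n\Delta/T\le\Delta/T$. Together with Lemma \ref{variance}, this shows
that $\|V-\bv\|_2\to0$ uniformly in $\tau$ as $T\to\infty$ and $\Delta/T\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{SPbis}]
Extend $r$ by $0$ to negative times. Let $p_k$ and $q_k$ be the increments of
$r_i$ over $I_k$ and of $r_j$ over $I_k+\tau$. They are nonnegative and, by
monotonicity and subadditivity, each family has sum at most $\|r(T)\|$. So
$\sum_kp_k^2$ and $\sum_kq_k^2$ are at most $\|r(T)\|^2$. By \eqref{bounds},
$\sum_kE(\alpha_k^2)$ and $\sum_kE(\beta_k^2)$ are at most $T\,Q(S^2)$.
Replacing $X$ by $\tilde X=X-r$ changes $V$ by
$T^{-1}\sum_k(p_kq_k-\alpha_kq_k-p_k\beta_k)$. By the Cauchy--Schwarz
inequality, the $L^2(P)$ norm of this quantity is at most
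\[
T^{-1}\|r(T)\|^2+2\,Q(S^2)^{1/2}\,T^{-1/2}\|r(T)\| .
\]
This tends to $0$, since $r(T)=o(\sqrt T)$ by the proof of Corollary
\ref{TCLbis}.
\end{proof}

\end{document}
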